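\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title{Risk Aversion and the Onset of Wealth Condensation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In exchange models with risk aversion and a bias toward the poorer partner, wealth is expected to condense when a very poor agent has a negative logarithmic growth rate. We show that this criterion does not give the phase boundary of a large economy under the usual wealth-dependent bias. For every bias $0<f<1/2$ there is a range of risk aversions in which all growth rates are positive and yet a number of agents independent of the population owns almost everything. This holds for uniform and for random risk aversion. For uniform risk aversion and small $f$ we determine the exact boundary of the kinetic equation, for both fixed and wealth-dependent bias. Between this boundary and the expected one we construct stationary distributions with a true Pareto tail, whose index solves an explicit equation.
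\end{abstract}

Pareto observed that the number of people with income above $w$ falls like $w^{-\alpha}$ \cite{Pareto}, and many models of random exchange have been designed to explain this law. In the yard-sale model \cite{Chakra} two agents bet a fraction of the smaller fortune. With a fair coin all wealth condenses \cite{BJM,BG}, so some protection of the poor is needed to obtain a distribution at all.

Iglesias, Gon\c{c}alves, Abramson and Vega \cite{IGAV} combined risk aversion with two kinds of protection: a fixed probability of favoring the poorer partner, and the wealth-dependent probability of Scafetta, Picozzi and West \cite{SPW}. Their simulations showed a condensed region, the \emph{few rich land}, and outside it a variety of distributions, including an intermediate power law cut off by an exponential tail. For fixed probability, Moukarzel et al.\ \cite{M07,M11} placed the boundary where the Kelly growth rate \cite{Kelly} of a very poor agent vanishes. They argued from the typical history of that agent, and from an assumed form of the stationary distribution near zero. Condensation for certain biases toward the poor was proved at finite population in \cite{BG2}. For the wealth-dependent probability the critical risk has been studied numerically \cite{NL,GCGL}.

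Here we obtain the boundary with proofs, and find that the two kinds of protection behave differently. Two of our tools have precedents. Evaluating a collision integral on power laws is standard in wave turbulence \cite{ZLF}, and a related moment function gives the Pareto index for linear trades \cite{MT}. Barriers for Boltzmann equations appear in \cite{GPV}; ours apply to the twice integrated distribution.

Agent $i$ has wealth $w_i>0$ and risk aversion $\beta_i\in(0,1)$, and we call $r_i=1-\beta_i$ its risk. At each step a pair is drawn uniformly and bets $S=\min(r_iw_i,r_jw_j)$. An agent with wealth $x$ beats one with wealth $y$ with probability $\frac12+f\theta$, where $0<f<\frac12$ and
\[
\theta=\operatorname{sgn}(y-x)\quad\text{(fixed rule)},\qquad
\theta=\frac{y-x}{y+x}\quad\text{(graded rule)}.
\]
Put $p=\frac12+f$ and $q=\frac12-f$. Under either rule a very poor agent of risk $r$ has growth rate
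\[
\lambda=p\ln(1+r)+q\ln(1-r).
\]
This is concave in $r$, largest at $r=2f$, and positive exactly for $0<r<r_K$, where $r_K>2f$ and $r_K/f\to4$ as $f\to0$. The poor-agent argument thus predicts the boundary $r=r_K$ for both rules.

For a common risk $r$, so that $S=r\min(x,y)$, the mean change of $\phi(x)+\phi(y)$ in a trade is
\begin{align*}
K^\phi(x,y)={}&(\tfrac12+f\theta)[\phi(x+S)+\phi(y-S)]\\
&+(\tfrac12-f\theta)[\phi(x-S)+\phi(y+S)]-\phi(x)-\phi(y).
\end{align*}
It is symmetric and vanishes for affine $\phi$. Let $\phi_s''(w)=-w^{s-2}$, and define
\begin{equation}\label{J}
J(\alpha)=\alpha\int_1^\infty K^{\phi_{2\alpha}}(1,y)\,y^{-1-\alpha}\,dy,\qquad 0<\alpha<1 .
\end{equation}
Thus $J$ describes a trade with a richer partner drawn from a Pareto law. It extends continuously to $J(0)=\lambda$, so the Kelly criterion inspects only $\alpha=0$. Call $\alpha$ \emph{admissible} for $r$ if
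\begin{equation}\label{adm}
0<\alpha\le\tfrac14,\qquad (1-2\alpha)\artanh r\ge\artanh 2f ,
\end{equation}
and set
\[
r_*=\inf\{r:\ J(\alpha)<0\text{ for some admissible }\alpha\}.
\]
Since $J(\alpha)$ is strictly concave in $r$ and vanishes at $r=0$, such an $\alpha$ exists for every $r>r_*$. Taking $\alpha$ small shows that $r_*\le r_K$. We treat first a uniform risk aversion in the infinite economy, and then a random one at finite population.

\bigskip
\noindent a) {\it Uniform $\beta$}
\medskip

The infinite economy is described by the kinetic equation for a probability measure $\mu_t$ on $[0,\infty)$,
\begin{equation}\label{kin}
\frac{d}{dt}\int\phi\,d\mu_t=\frac12\iint K^\phi\,d\mu_t\,d\mu_t .
\end{equation}
The collision rate is constant and $K^\phi$ is continuous for continuous $\phi$. Wild's series \cite{Wild} therefore gives a unique solution, weakly continuous in time and in the initial datum. The mean is conserved and no atom is created at $0$. We write $F(w)=\mu((w,\infty))$.

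\begin{theorem}\label{T1}
\begin{enumerate}
\item[(i)] Under either rule, let $r>r_*$ and let $\alpha$ be admissible with $J(\alpha)<0$. Every solution of mean $1$ satisfies $\int w^{2\alpha}d\mu_t\le Ct^{-(1-2\alpha)}$. Hence $\mu_t\to\delta_0$, and no stationary state has finite positive mean.
\item[(ii)] Under the graded rule, $r_*<r_K$ for every $f\in(0,\frac12)$. As $f\to0$, $r_*/f$ tends to a constant $\varrho_*\in(3.9,3.96)$. Under the fixed rule, $r_*=r_K$ for small $f$.
\item[(iii)] There is $f_0>0$ such that, under either rule, for $f\le f_0$ and $r<r_*$ there is a stationary state of mean $1$ with no atom at $0$. Every solution starting with compact support in $(0,\infty)$ stays tight on $(0,\infty)$ and uniformly integrable for all time.
\item[(iv)] Under the graded rule, fix $\varrho\in(\varrho_*,4)$ and let $r=\varrho f$. For all small $f$ there is a stationary state with no atom at $0$ and
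\[
F(w)\sim w^{-\alpha_1}\qquad(w\to\infty),
\]
where $\alpha_1\in(0,\frac15)$ is the smallest zero of $J$.
\end{enumerate}
\end{theorem}

By (i) and (iii), $r_*$ is the exact boundary when $f\le f_0$. We prove the four parts in order.

\medskip
{\it Condensation.} Write $K_s$ for $K^\phi$ with $\phi=w^s$. When $\lambda>0$ this kernel takes both signs, but it can still be negative as a quadratic form.

\begin{lemma}\label{L1}
Let $\alpha$ be admissible, $s=2\alpha$ and $\delta=-s(1-s)J(\alpha)>0$. For every finite measure $\mu$ of finite mean,
\[
\iint K_s\,d\mu\,d\mu\le-\delta\iint\min(x,y)^s\,d\mu\,d\mu .
\]
\end{lemma}

\begin{proof}
For $u>0$ put $y=e^u$, $t=1/y$ and $\Phi(u)=K_s(1,y)$. Primes denote $u$-derivatives, and $\mathcal L=\partial_u^2-s\partial_u$. We first show that $\mathcal L\Phi\le0$. With $c_k=|\binom sk|r^k$, the binomial series gives
\[
\Phi=-\sum_{k\ge2\text{ even}}c_k(1+y^{s-k})+2f\theta\sum_{k\text{ odd}}c_k(1-y^{s-k}).
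\]
We have $\mathcal Ly^{s-k}=k(k-s)y^{s-k}$ and $(k+1)c_{k+1}=r(k-s)c_k$. Also $\mathcal L\theta\le0$, since $\theta$ is concave and nondecreasing in $u$. Pairing each odd $k$ with $k+1$,
\[
\mathcal L\Phi\le-\sum_{k\text{ odd}}(k-s)c_k\,y^{s-k}\big[r(k+1-s)t+2f(k\theta-2\theta')\big].
\]
By (\ref{adm}), $r\ge2f$ and $s\le\frac12$, so the bracket is at least $f(3t+2\theta-4\theta')$. This is positive for the fixed rule. For the graded rule it equals $f(3t^3+4t^2-5t+2)/(1+t)^2$, which is positive because $4t^2-5t+2$ has no real root.

Now let $b(u)=e^{-\alpha|u|}\Phi(|u|)$, so that $K_s(x,y)=(xy)^\alpha b(\ln(y/x))$. As distributions,
\[
\alpha^2b-b''=m-2b'(0+)\delta_0,\qquad m(u)=-e^{-\alpha|u|}(\mathcal L\Phi)(|u|)\ge0 .
\]
The function $m$ is even and integrable, so its Fourier transform is largest at the origin. Hence
\[
(\alpha^2+\xi^2)\hat b(\xi)\le\alpha^2\hat b(0)=-2\alpha\delta,
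\]
where the equality is (\ref{J}). The transform of $e^{-\alpha|u|}$ is $2\alpha/(\alpha^2+\xi^2)$, so $-b(u)-\delta e^{-\alpha|u|}$ is positive definite. Test it on $x^\alpha\mu(dx)$, and note that $(xy)^\alpha e^{-\alpha|\ln(y/x)|}=\min(x,y)^s$.
\end{proof}

To prove (i), let $m_s=\int w^sd\mu_t$ and $Z=\iint\min(x,y)^sd\mu_t\,d\mu_t=\int F^2\,sw^{s-1}dw$. Split $m_s=\int F\,sw^{s-1}dw$ at $w=A$. Cauchy--Schwarz and $\int F=1$ give $m_s\le A^{s/2}Z^{1/2}+A^{s-1}$. Choosing $A^{s-1}=m_s/2$ yields $Z\ge(m_s/2)^{1+1/(1-s)}$. By Lemma~\ref{L1}, $\dot m_s\le-\delta Z/2$, and integration gives (i).

\medskip
{\it Position of the boundary.} Take the graded rule and $r=r_K$, and write $A=\ln(1+r)$, $B=-\ln(1-r)$. The equation $\lambda=0$ gives $2f=(B-A)/(A+B)$ and $pA^2+qB^2=AB$. Comparing the power series of $B-A$ and $A+B$ shows that $4f\ge r$. With $t=e^{-u}$,
\[
-K^{\ln}(1,e^u)=\tfrac12(B-A)(1-\theta)-\tfrac12\ln(1-r^2t^2)+2f\theta\artanh(rt).
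\]
Since $K^{\phi_{2\alpha}}(1,\infty)=\alpha AB+O(\alpha^2)$, (\ref{J}) gives
$J'(0)=AB+\int_0^\infty K^{\ln}(1,e^u)\,du$. Using $\int(1-\theta)\,du=2\ln2$, $\int\theta t\,du=2\ln2-1$ and $\artanh(rt)\ge rt$, we obtain
\[
J'(0)\le AB-(B-A)\ln2-\sum_{n\ge1}\frac{r^{2n}}{4n^2}-r^2(\ln2-\tfrac12).
\]
Multiplying the series of $A$ and $B$ gives $AB-(B-A)\ln2=\sum_n e_nr^{2n}/n$, where
\[
e_n=\sum_{k=1}^{2n-1}\frac{(-1)^{k-1}}k-\ln2=\int_0^1\frac{x^{2n-1}}{1+x}dx\le\frac1{4n-2}.
\]
As $e_1=1-\ln2$, it follows that
\[
\frac{J'(0)}{r^2}\le\frac34-\ln2+\sum_{n\ge2}\frac1{4n^2(2n-1)}-\Big(\ln2-\frac12\Big)<0.06+0.06-0.19<0 .
\]
So at $r=r_K$ we have $J(\alpha)<0$ for small $\alpha>0$, and the last inequality in (\ref{adm}) is then strict. Both facts persist for slightly smaller $r$. This proves $r_*<r_K$ for every $f$.

We turn to small stakes, under either rule. For $\phi=\phi_{2\alpha}$, $y\ge1$ and $r\le\frac12$, Taylor expansion gives
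\[
K^\phi(1,y)=2fr\theta\,[\phi'(1)-\phi'(y)]-\tfrac12r^2(1+y^{2\alpha-2})+R(\alpha,y).
\]
Put $\eta=r^3(r+f)$. The remainder involves only derivatives of $\phi$ of order at least three. Hence $R$ and $\partial_\alpha R$ are $O(\eta)$ at $y=1$, while $\partial_yR$ and $\partial_\alpha\partial_yR$ are $O(\eta y^{-2}(1+\ln y))$. Its contribution to (\ref{J}) is $R(\alpha,1)+\int_1^\infty y^{-\alpha}\partial_yR\,dy$. Therefore
\begin{equation}\label{small}
J(\alpha)=\frac{r}{2-\alpha}\,[fG(\alpha)-r]+O(\eta),
\end{equation}
where the error and its $\alpha$-derivative are $O(\eta)$ uniformly on $[0,1)$, and
\[
G(\alpha)=2\alpha(2-\alpha)\int_0^\infty\theta\;\frac{e^{-\alpha u}-e^{-(1-\alpha)u}}{1-2\alpha}\,du .
\]

For the fixed rule $G=2(2-\alpha)/(1-\alpha)$. Then $J'\ge r(2f-r/4)-O(\eta)>0$ for $r\le5f$ and small $f$. So $\inf J=\lambda$, and $r_*=r_K$.

For the graded rule $\theta=1+2\sum_{k\ge1}(-1)^ke^{-ku}$, which gives
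\[
G=2+\frac2{1-\alpha}-4\alpha(2-\alpha)\Sigma(v),\qquad
\Sigma(v)=\sum_{k\ge1}\frac{(-1)^{k-1}}{k^2+k+v},
\]
with $v=\alpha(1-\alpha)$. The alternating series show that $0<\Sigma\le2\ln2-1$, $-\frac14\le\Sigma'\le0$ and $0\le\Sigma''\le\frac14$. The second $\alpha$-derivative of $\alpha(2-\alpha)\Sigma(v)$ is
\[
-2\Sigma+4(1-\alpha)(1-2\alpha)\Sigma'+\alpha(2-\alpha)[(1-2\alpha)^2\Sigma''-2\Sigma']\le\tfrac18+\tfrac34 ,
\]
so $G$ is strictly convex. Moreover $G(0)=4$ and $G\ge4-1.1\alpha+3.5\alpha^2>3.91$. Four terms of $\Sigma$ give $G(\frac1{10})<3.96$, and five give $G(\frac15)>3.97$. Thus $\varrho_*=\min G$ lies in $(3.9,3.96)$, and $G>3.97$ on $[\frac15,1)$. (More terms give $\varrho_*\approx3.94$.)

For small $f$, every $\alpha\in(0,\frac15]$ is admissible when $r\ge3.9f$. So (\ref{small}) gives $r_*/f\to\varrho_*$, which completes (ii).

We shall also need, for both rules and small $f$,
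\begin{equation}\label{pos}
r<r_*\quad\Longrightarrow\quad\inf_{0\le\alpha<1}J(\alpha)>0 .
\end{equation}
For the fixed rule this was shown above. For the graded rule, suppose $r<r_*$ and $J(\alpha)\le0$. Then (\ref{small}) forces $\alpha<\frac15$ and $r>3.9f$. By strict concavity in $r$, any slightly larger risk has $J<0$ at an admissible point, contradicting $r<r_*$. Since $J$ is continuous and tends to infinity as $\alpha\to1$, (\ref{pos}) follows.

\medskip
{\it A comparison principle.} For a measure $\mu$ define
\[
h_\mu(a)=\int\min(w,a)\,d\mu,\qquad Q_a(\mu)=\frac12\iint K^{\min(\cdot,a)}\,d\mu\,d\mu ,
\]
so that $\partial_th_{\mu_t}(a)=Q_a(\mu_t)$. This is the net flow of wealth downward through the level $a$. From now on $r\le\frac12$, $f\le\frac14$ and $K=K^{\min(\cdot,1)}$. Put $x_\pm=1/(1\mp r)$ and $I=[x_-,x_+]$. For $x\le y$,
\begin{equation}\label{supp}
|K(x,y)|\le2rx,\qquad K(x,y)=0\ \text{ unless }x<x_+\text{ and }y>x_- .
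\end{equation}

\begin{lemma}\label{L2}
Let $\nu$ have a positive density $\rho$ with $-3\le w\rho'/\rho\le-\frac12$ and $h_\nu<\infty$. Let $\mu$ be a probability measure with $h_\mu(a)=h_\nu(a)$ for some $a>0$.
\begin{enumerate}
\item If $h_\mu\ge h_\nu$ everywhere and $r,f$ are below an absolute constant, then $Q_a(\mu)\ge Q_a(\nu)$.
\item If $h_\mu\le h_\nu$ everywhere, $h_\nu(a)\le Ma^2\rho(a)$, and $r,f$ are below a constant depending only on $M$, then $Q_a(\mu)\le Q_a(\nu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Rescale so that $a=1$, and put $H=h_\mu-h_\nu$. Then $H(1)=0$ and $H''=\nu-\mu$. The functions $g$ used below are continuous, have $g(0)=g'(\infty)=0$, and have $g''$ a finite measure with an $O(x^{-3})$ density at infinity. Thus $g(w)=-\int\min(w,x)g''(dx)$, and
\begin{equation}\label{ibp}
\int g\,d(\mu-\nu)=-\int H\,g''(dx).
\end{equation}
Taking $g=K(\cdot,y)$ and using symmetry,
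\begin{equation}\label{diff}
2[Q_1(\mu)-Q_1(\nu)]=-\int(\mu+\nu)(dy)\int H(x)\,K_{xx}(dx,y).
\end{equation}
An atom of $K_{xx}$ at $x=1$ does not contribute. The rest of $K_{xx}$ has three parts.

First, there is a negative atom wherever one of $x\pm S$, $y\pm S$ crosses $1$ as $x$ varies. Its size is the probability of that outcome, at least $q$, times the absolute slope of the crossing. We keep only the atoms at $x=1-ry$ for $y<x_-$, at $x=1+ry$ for $y<x_+$, and at $x=x_\pm$ for $y>x_+$.

Second, there may be an atom at $x=y$. If $y\notin I$, then $K$ vanishes near the diagonal. If $y$ is interior to $I$, then near the diagonal
\[
K=1+\tfrac12(x+y)-r\min(x,y)+f\theta\,(y-x)-\min(x,1)-\min(y,1),
\]
so the atom is at most $r+2f$. This bound extends to $y=x_\pm$ by continuity.

Third, for the graded rule there is the density
\[
\frac{4fy}{(x+y)^3}\,[D-(x+y)D_x],
\]
where $D=d(x)-d(y)$ and $d(w)=\min(w+S,1)-\min(w-S,1)$. It is nonpositive when $|x-1|>S$:
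\begin{itemize}
\item If $x>y$, then $D\le0$ and $D_x=0$.
\item If $1+S<x<y$, then $D=0$.
\item If $x<y$ and $x<1-S$, then either $D=D_x=0$, or $D\le2rx$ and $D_x\ge r$.
\end{itemize}
The remaining case $|x-1|<S$ requires $x\in I$ and $y>y_x:=|x-1|/r$. There $D\le2S\le x+y$ and $D_x\ge-1$, so the density is at most $8fy/(x+y)^2$.

Integrate the retained negative atoms against $\nu(dy)$ only. By (\ref{diff}), both assertions follow if $U_1+U_2\ge V_1+V_2$, where $H_\partial=|H(x_-)|+|H(x_+)|$ and
\begin{align*}
U_1&=\frac qr\int_I|H(x)|\,\rho(y_x)\,dx,\qquad
U_2=q(1-r)\,\nu((x_+,\infty))\,H_\partial,\\
V_1&=(r+2f)\int_I|H|\,d(\mu+\nu),\\
V_2&=8f\int_I|H(x)|\int_{y>y_x}\frac{y}{(x+y)^2}\,(\mu+\nu)(dy)\,dx .
\end{align*}
Below, $C$ is absolute in case 1 and depends only on $M$ in case 2. Since $y_x\le2$ on $I$, the hypothesis on $\rho$ gives $\rho(y_x)\ge\rho(1)/8$. It also gives $\nu((x_+,\infty))\ge\rho(1)/27$.

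For $V_2$, put $z=\frac12\min(y_x,1)$. The inner integrand is at most $g(y)$, where $g=8(y-z)_+/(1-z)$ on $[0,1]$ and $g=8/y$ on $[1,\infty)$. We have $\int g\,d\nu\le C\rho(z)\le C\rho(y_x)$. In case 1, $g$ is convex on each side of $1$, so (\ref{ibp}) gives $\int g\,d\mu\le\int g\,d\nu$. In case 2, $\int g\,d\mu\le8h_\mu(1)\le8M\rho(1)$. In both cases
\[
V_2\le Cf\int_I|H|\,\rho(y_x)\,dx .
\]

For $V_1$, integrate by parts, with outer derivatives at the endpoints:
\begin{equation}\label{parts}
\int_IH\,d\mu=\int_IH\rho\,dx+\int_IH'^2dx-[HH']_{x_-}^{x_+}.
\end{equation}
Let $\bar\rho=\rho(\frac14)\le64\rho(1)$, so that $H''\le\bar\rho$ on $[\frac14,4]$. In case 1, $H$ has a minimum at $1$, so $H(x)\le\frac12\bar\rho(x-1)^2$ on $I$. In the inequality
\[
0\le H(x+\zeta)\le H(x)+\zeta H'(x)+\tfrac12\bar\rho\zeta^2
\]
take $|\zeta|=(2H(x)/\bar\rho)^{1/2}\le|x-1|$, with sign opposite to $H'(x)$. This gives $H'^2\le2\bar\rho H\le\bar\rho^2$ on $I$, for either one-sided derivative. In case 2, multiply (\ref{parts}) by $-1$, drop the term $-\int H'^2$, and use $|H'(x)|\le h_\nu(x)/x\le C\rho(1)$. In both cases
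\[
V_1\le C(r+f)\rho(1)\Big[\int_I|H|\,dx+H_\partial\Big].
\]
Hence $V_1+V_2\le C(r+f)(U_1+U_2)$, which suffices for small $r$ and $f$.
\end{proof}

We compare with measures that are locally close to power laws. For $0<\alpha<1$,
\begin{equation}\label{flux}
\iint_{x<y}K(x,y)\,(xy)^{-1-\alpha}\,dx\,dy=\frac{J(\alpha)}\alpha .
\end{equation}
To see this, substitute $y=xz$ and $a=1/x$, and use
\[
K(x,xz)=xK^{\min(\cdot,a)}(1,z),\qquad
K^{\phi_s}=\int_0^\infty K^{\min(\cdot,a)}a^{s-2}da .
\]
The integrals converge absolutely by (\ref{supp}).

\begin{lemma}\label{L3}
Let $\nu_\epsilon$ be the probability measure with tail $(1+w^\epsilon)^{-\gamma/\epsilon}$. Suppose that either $\inf_{[0,1)}J>0$ and $\gamma=1+\epsilon$, or $\gamma\in(0,1)$ is fixed and $J(\alpha)\ge c(\gamma-\alpha)$ on $[0,\gamma]$ with $c>0$. Then for all small $\epsilon>0$, $Q_a(\nu_\epsilon)>0$ for every $a>0$.
\end{lemma}

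\begin{proof}
Let $\rho$ be the density, $\tau=a^\epsilon/(1+a^\epsilon)$ and $\alpha=\gamma-(\gamma+\epsilon)(1-\tau)\in(-\epsilon,\gamma)$. Then
\[
\tilde\rho(x):=\frac{\rho(ax)}{\rho(a)}=x^{-1-\alpha}\exp\Big[-\frac{\gamma+\epsilon}\epsilon\,\omega(\epsilon\ln x)\Big],
\]
where $\omega(z)=\ln(1-\tau+\tau e^z)-\tau z$. We have $\omega(0)=\omega'(0)=0$ and $0\le\omega''\le(1-\tau)e^{|z|}$. So, for $\epsilon\le\frac12$,
\begin{equation}\label{slow}
0\le1-x^{1+\alpha}\tilde\rho(x)\le\epsilon(1-\tau)(\ln x)^2e^{\epsilon|\ln x|}.
\end{equation}
By scaling, $Q_a(\nu_\epsilon)$ has the sign of $\tilde Q=\iint_{x<y}K\tilde\rho(x)\tilde\rho(y)\,dx\,dy$. If the lemma fails, there is a sequence $\epsilon\to0$ along which $\tilde Q\le0$ and $\alpha\to\alpha_0\in[0,1]$.

If $0<\alpha_0<1$, then (\ref{supp}), (\ref{flux}) and (\ref{slow}) give $\tilde Q=J(\alpha)/\alpha+O(\epsilon(1-\tau))$. Under either hypothesis $J(\alpha)\ge c'(1-\tau)$ for a constant $c'>0$. So $\tilde Q>0$ eventually.

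If $\alpha_0=0$, then $\tilde\rho\to1/x$. For $y\ge L$ with $L$ large, $K(x,y)=K(x,\infty)+O(x/L)$. Frullani's integral gives $\int K(x,\infty)\,dx/x=\lambda>0$. Thus $\int_0^yK\tilde\rho(x)\,dx\ge\lambda/2$ eventually, uniformly in $y\ge L$. By Fatou's lemma $\int_L^\infty\tilde\rho\to\infty$, while the region $y<L$ contributes a bounded amount. So $\tilde Q\to\infty$.

If $\alpha_0=1$, then $\tilde\rho\to x^{-2}$. For $x\le1/L$ and $y>x$, $K$ vanishes when $y<1-rx$ and equals $2frx\theta$ when $y>1+rx$. Thus $\int_x^\infty K\tilde\rho(y)\,dy\ge frx$ eventually, for $L$ large. Now $\int_0^{1/L}x\tilde\rho\to\infty$, while the region $x>1/L$ contributes a bounded amount. Again $\tilde Q\to\infty$.

Each case contradicts $\tilde Q\le0$.
\end{proof}

The density of $\nu_\epsilon$ has logarithmic slope $-1-\alpha\in[-3,-\frac12]$, so Lemma~\ref{L2} applies to it and to its multiples.

\medskip
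{\it Stationary distributions.} Let $f$ be small and $r\le5f$. Let $\nu_\epsilon$ be as in Lemma~\ref{L3}, and write $\underline h=h_{\nu_\epsilon}$ and $h_t=h_{\mu_t}$. We claim that
\begin{equation}\label{inv}
h_0\ge\underline h\quad\Longrightarrow\quad h_t\ge\underline h\ \text{ for all }t\ge0 .
\end{equation}
The hypothesis excludes an atom at $0$. Fix $T$. By Dini's theorem, uniformly for $t\le T$, the ratio $h_t(a)/a$ tends to $1$ as $a\to0$ and to $0$ as $a\to\infty$. By (\ref{supp}), $|\partial_th_t(a)|\le Ch_t(a)^2/a$. Consequently
\begin{equation}\label{ends}
h_t(a)/h_0(a)\to1\quad\text{as }a\to0\text{ or }a\to\infty,\text{ uniformly for }t\le T .
\end{equation}
Suppose $h_t/\underline h$ falls below some $c\in(0,1)$ before time $T$. By (\ref{ends}) there is a first time $t>0$ at which $h_t$ touches $c\underline h$, at some $a\in(0,\infty)$. There $\partial_th_t(a)\le0$. But Lemmas~\ref{L2} and \ref{L3} give $\partial_th_t(a)\ge c^2Q_a(\nu_\epsilon)>0$. This proves (\ref{inv}).

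For (iii), use (\ref{pos}) and take $\gamma=1+\epsilon$. Then $\underline h(a)=(1+a^{-\epsilon})^{-1/\epsilon}\le\min(a,1)$. Scale the initial datum to have mean $1$. If it has compact support in $(0,\infty)$, then $h_0(a)=\min(a,1)$ outside a compact interval. On that interval $\underline h\to0$ uniformly as $\epsilon\to0$. So $h_0\ge\underline h$ for small $\epsilon$, and for all $t$
\[
\int(w-a)_+d\mu_t\le1-\underline h(a),\qquad
\mu_t([0,a/2])\le2\big(1-\underline h(a)/a\big).
\]
The first bound vanishes as $a\to\infty$ and the second as $a\to0$. This gives uniform integrability and tightness on $(0,\infty)$.

The set $\mathcal C$ of probability measures with $\underline h\le h_\mu\le1$ is nonempty, convex, weakly compact and invariant. By the Schauder--Tychonoff theorem the time-$2^{-n}$ map has a fixed point in $\mathcal C$. These fixed-point sets are compact and decrease with $n$, and a common point is stationary. It has mean $1$ and no atom at $0$. This proves (iii).

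For (iv), strict convexity shows that $G-\varrho$ has a first zero in $(0,\frac15)$, and that $G'<0$ up to and including that zero. By (\ref{small}), for small $f$ the first zero $\alpha_1$ of $J$ is close to it and is simple. Also $J\ge c(\alpha_1-\alpha)$ on $[0,\alpha_1]$. So (\ref{inv}) holds with $\gamma=\alpha_1$.

As an upper barrier take the infinite measure $\bar\nu$ with tail $w^{-\alpha_1}$, for which $\bar h(a)=a^{1-\alpha_1}/(1-\alpha_1)$. By (\ref{flux}), $Q_a(\bar\nu)=0$ for all $a$. Part 2 of Lemma~\ref{L2} applies with $M=1/[\alpha_1(1-\alpha_1)]$, which stays bounded as $f\to0$.

Suppose $\underline h\le h_0\le\bar h$, and let $\zeta>0$. If $h_t$ ever reached $(1+\zeta+\zeta t)\bar h$, then by (\ref{ends}) there would be a first contact at some $a\in(0,\infty)$, with $\partial_th_t(a)\ge\zeta\bar h(a)>0$. This contradicts Lemma~\ref{L2}. Letting $\zeta\to0$ gives $h_t\le\bar h$.

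The set of probability measures with $\underline h\le h_\mu\le\bar h$ is therefore invariant. It is convex and weakly compact, and it contains $\nu_\epsilon$. As before it contains a stationary state, with no atom at $0$. Since $\underline h\sim\bar h$ at infinity, $\int_0^aF\sim a^{1-\alpha_1}/(1-\alpha_1)$. As $F$ is monotone, $F(w)\sim w^{-\alpha_1}$. This completes the proof of Theorem~\ref{T1}. \qed

\bigskip
\noindent b) {\it Random $\beta$}
\medskip

We return to $N$ agents, with total wealth $1$ and individual risk aversions. These may be drawn once and for all, or revised according to past results. Let $w_{(1)}\ge w_{(2)}\ge\dots$ be the ranked fortunes. The next result needs neither a kinetic limit nor small $f$.

\begin{theorem}\label{T2}
Under either rule, let $0<f<\frac12$ and $r>r_*$, and let $\alpha$ be admissible for $r$ with $J(\alpha)<0$. Suppose that all $\beta_i\le1-r$ at all times. Then for every $N\ge2$, every initial state and every $T\ge1$,
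\[
\frac1T\sum_{n=0}^{T-1}\mathbb E\sum_{k=1}^Nk\,w_{(k)}(n)^{2\alpha}\le C\Big(1+\frac{N^3}T\Big),
\]
where $C$ depends only on $r$, $f$ and $\alpha$.
\end{theorem}

\begin{proof}
Let $s=2\alpha$. Consider a trade between fortunes $x\le y$, which the poorer agent wins with probability $P\in[\frac12,p]$. Its stake satisfies $rx\le S<x$. The derivative in $S$ of the mean change of $x^s+y^s$ is $s$ times
\[
\big[P(x+S)^{s-1}-(1-P)(x-S)^{s-1}\big]+\big[(1-P)(y+S)^{s-1}-P(y-S)^{s-1}\big].
\]
The second bracket is negative. The first is nonpositive for $S\ge rx$, because (\ref{adm}) says that $[(1+r)/(1-r)]^{1-s}\ge p/q$. So the mean change is at most $K_s(x,y)$, computed with the common risk $r$.

On the diagonal $K_s(w,w)=-\kappa w^s$, where $\kappa=2-(1+r)^s-(1-r)^s$. Let $V=\sum_iw_i^s$ and $\Lambda=\sum_kk\,w_{(k)}^s$. Apply Lemma~\ref{L1} to $\sum_i\delta_{w_i}$ and remove the diagonal terms:
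\begin{align*}
N(N-1)\,\mathbb E[\Delta V\mid\text{past}]&\le\sum_{i\ne j}K_s(w_i,w_j)\le\sum_k\big[\kappa-\delta(2k-1)\big]w_{(k)}^s\\
&\le-\delta\Lambda+\sum_{k\ge1}(\kappa+\delta-\delta k)_+ .
\end{align*}
The last sum is finite and independent of $N$. Summing over time and using $0\le V\le N$ proves the theorem.
\end{proof}

Observe the economy at a time chosen uniformly among the first $T\ge N^3$ steps. Since $\Lambda\ge\frac12k^2w_{(k)}^{2\alpha}$, Markov's inequality shows that with probability at least $1-\varepsilon$,
\[
w_{(k)}\le C_\varepsilon\,k^{-1/\alpha}\qquad\text{for all }k .
\]
As $\alpha\le\frac14$, the $m$ richest agents then own all but $O(m^{-3})$ of the wealth, however large $N$ is.

Under the graded rule we may take $r_*<r<r_K$ and draw the risks from any law on $[r,r_K)$. Every agent then has a positive Kelly growth rate, and the economy is nevertheless in the few rich land. In the setting of Theorem~\ref{T1}(iv), $\alpha$ can be taken arbitrarily close to $\alpha_1$. The rank exponent $1/\alpha$ then approaches that of the stationary Pareto law.

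\bigskip

In summary, condensation in a large economy is governed by the whole function $J(\alpha)$, of which the Kelly rate is the value at $\alpha=0$. For a small fixed bias the minimum of $J$ lies at that point, which proves the line predicted in \cite{M07,M11}. The graded bias fades between partners of similar wealth, and these encounters are absent from the poor-agent argument. They enlarge the few rich land for every $f\in(0,\frac12)$, and for small $f$ they produce a stationary Pareto tail of infinite mean.

Several questions are not settled here. Parts (iii) and (iv) of Theorem~\ref{T1} are proved only for small $f$, and they assert neither uniqueness of the stationary state nor convergence to it. The line $r=r_*$ itself is not treated. Populations that include very cautious agents, such as the uniform law of $\beta$ on $(0,1)$ simulated in \cite{IGAV}, lie outside Theorem~\ref{T2}.

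\end{document}
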